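\documentclass[10pt,aps,prb,onecolumn,notitlepage,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,dsfont,hyperref}
\newcommand{\bbra}[1]{\langle\langle #1|}
\newcommand{\kket}[1]{|#1\rangle\rangle}
\newcommand{\aav}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Full counting statistics of random transition-rate matrices for arbitrary counting schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ensemble-averaged cumulant generating function of an $N$-state master equation with random rates when an arbitrary set of its transitions is counted. We prove an expansion to all orders in $1/N$, with an error bound that is uniform in the counting scheme, and obtain the first two disorder corrections in closed form for any correlation between forward and backward rates. For a counter on a single link we correct the known expressions, extend them to order $N^{-4}$, and find the leading term of every factorial cumulant of the unidirectional current.
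\end{abstract}

\maketitle

\section{Introduction}

When a system has too many couplings for them to be modelled one by one, much can be learnt by drawing them at random \cite{Wigner,Beenakker}. For a master equation this leads to ensembles of random transition-rate matrices, or Liouvillians. Their spectra were analysed by Timm \cite{Timm} and by Bordenave, Caputo and Chafa\"i \cite{BCC}. Later work has addressed the entropy production \cite{Busiello} and has given a detailed picture of the stationary state on dense networks \cite{CHR,Calvert}.

The stationary state fixes the mean currents but not their fluctuations. These are the subject of full counting statistics (FCS) \cite{Levitov,Bagrets} and are encoded in a cumulant generating function (CGF). For a given Liouvillian there are efficient ways of obtaining the cumulants, see e.g.\ Refs.~\onlinecite{Flindt,Baiesi,Wachtel}. The ensemble average was taken up by Mordovina and Emary \cite{ME}, whose expressions remain, to our knowledge, the most complete available. They expanded about the mean Liouvillian and gave the averaged CGF through order $N^{-3}$ in the number of states $N$. Their counter sits on one link, or on $K\ll N$ transitions into one state, and forward and backward rates are either equal or independent. The remainder of the expansion was not estimated.

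In this paper we solve the problem for an arbitrary counting scheme, from one counted transition to all $N(N-1)$ of them, and for any correlation between forward and backward rates. With $K$ counted transitions the CGF is at most of order $K/N$. We prove that perturbation theory of order $2p$ in the disorder gives its average with an error $O(K/N^{p+2})$ for every $p$, \eq{eq:main}, and we evaluate the case $p=2$ in closed form, \eq{eq:general}. For a single link we go one order beyond Ref.~\onlinecite{ME}, and find that three of the four single-link CGFs given there need correction. We also obtain the leading term of the $n$th factorial cumulant, which first appears at order $N^{1-2n}$.

Mathematically, the CGF is the largest eigenvalue of a random matrix with positive off-diagonal mean. Expansions of such eigenvalues go back to F\"uredi and Koml\'os \cite{FK}, see also Refs.~\onlinecite{Bauer,CCH}. We borrow their secular equation, together with the graph counting of Wigner's moment method \cite{Wigner}. Those works concern symmetric matrices with independent entries. Here the matrix is non-Hermitian, its diagonal is tied to the other entries, and its mean has an arbitrary profile. Moreover, the error must shrink in proportion to $K$ if it is not to swamp the signal of a local counter.

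Sec.~\ref{sec:model} defines the ensemble and the counting schemes. The expansion is derived in Sec.~\ref{sec:expansion} and applied to unidirectional and bidirectional transport in Sec.~\ref{sec:CGFs}. Its scope is discussed in Sec.~\ref{sec:disc}. Two appendices contain the supporting estimates.

\section{Model}
\label{sec:model}

Let $\Gamma_{ij}\ge0$ be the rate from state $i$ to state $j$. We write the probabilities as a row vector, so that
\begin{equation}
\frac{\mathrm d}{\mathrm dt}\bbra{\rho(t)}=\bbra{\rho(t)}\mathcal L,\qquad
\mathcal L_{ij}=\Gamma_{ij}\quad(i\ne j),\qquad \mathcal L_{ii}=-\sum_{j\ne i}\Gamma_{ij}.
\end{equation}
The vector $\kket{1}=(1,\dots,1)^T$ obeys $\mathcal L\kket1=0$, and we set $\mathfrak T=\kket1\bbra1$. We refer to states as nodes and to unordered pairs $e=\{i,j\}$ as links.

The pairs $(\Gamma_{ij},\Gamma_{ji})$ on different links are independent and identically distributed. Their law does not depend on $N$, is invariant under exchange of the two rates, and has finite moments of all orders. We measure time in units of $1/\ov\Gamma$, put $\Gamma_{ij}=1+x_{ij}$, and write $(x,x')$ for the two deviations on a link. The moments that we need are
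\begin{equation}
v=\ov{x^2},\qquad c=\ov{xx'},\qquad v_\pm=v\pm c,\qquad \mu=\ov{x^2x'},\qquad m_k=\ov{x^k}.
\end{equation}
The symmetric ensemble, $x=x'$, has $c=v$ and $\mu=m_3$. The asymmetric ensemble, in which $x$ and $x'$ are independent, has $c=\mu=0$.

\subsection{FCS}

A counting scheme is a set of non-random weights $\nu_{ij}\in[-1,1]$, with $\nu_{ii}=0$, such that a jump $i\to j$ changes the counter $n$ by $\nu_{ij}$. The weights may depend on $N$ in any way, and $K\ge1$ denotes the number of them that are non-zero. In terms of $\theta=\mathrm i\chi$, where $\chi$ is the usual counting field, the resolved Liouvillian is \cite{Bagrets}
\begin{equation}
\mathcal L(\theta)_{ij}=z_{ij}\mathcal L_{ij},\qquad z_{ij}=e^{\theta\nu_{ij}}.
\end{equation}
For real $\theta$ and a strictly positive initial distribution, the long-time CGF
\begin{equation}
\lambda(\theta)=\lim_{t\to\infty}\frac1t\ln\bbra{\rho(0)}e^{t\mathcal L(\theta)}\kket1
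\end{equation}
is the largest real eigenvalue of $\mathcal L(\theta)$. Its derivatives at $\theta=0$ are the current cumulants. Our object is the ensemble average $\ov\lambda$.

We fix an arbitrary $\theta_0>0$ and take $|\theta|\le\theta_0$. Constants denoted by $C$, or implied by $O(\cdot)$, may depend on $\theta_0$, on the law of the rates and on the order of the expansion. They never depend on $N$ or on the counting scheme. For statements about averaged cumulants we assume in addition that $\ov{\Gamma^{-a}}<\infty$ for some $a>0$, as holds for every gamma distribution. Appendix~\ref{app:bounds} shows that our expansions may then be differentiated at $\theta=0$ without changing the order of the error.

\section{Large-system-size expansion}
\label{sec:expansion}

As in Ref.~\onlinecite{ME}, we separate the Liouvillian into its mean and a deviation. We include the counting field in the mean, however, so that it is treated exactly.

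\subsection{Ensemble-averaged quantities}

The mean is $\ov{\mathcal L(\theta)}=Z-N\mathds1$, where $Z=(z_{ij})$ is a positive matrix. Let $\omega$ be the Perron eigenvalue of $Z$, with left and right eigenvectors $l$ and $r$ normalised by $\sum_il_ir_i=1$. Then
\begin{equation}
\lambda_0=\omega-N
\end{equation}
is the CGF of the network without disorder. We write $\aav{A}=\bbra lA\kket r$, $\mathcal P=\kket r\bbra l$ and $\mathcal Q=\mathds1-\mathcal P$. We denote by $\mathcal R$ the pseudo-inverse of $\omega-Z$ on the range of $\mathcal Q$, and put $D=\omega\mathcal R-\mathds1$.

The resolvent of $Z$ can be split as
\begin{equation}
G(\zeta)=(\zeta-Z)^{-1}=\frac{\mathds1+B(\zeta)}{\zeta},\qquad B=\frac{Z+ZGZ}{\zeta}.
\label{eq:GB}
\end{equation}
For any $Z$ with entries in $[e^{-\theta_0},e^{\theta_0}]$, Appendix~\ref{app:bounds} provides a circle $\mathcal C$ around $\omega$ that encloses neither the origin nor any other eigenvalue. Its radius is of order $N$, and on it $|\zeta|$ is of order $N$ and $\|G\|\le C/N$ in the spectral norm. The rows and columns of $Z$ have Euclidean length $O(N^{1/2})$, and $\partial B_{ij}/\partial z_{ab}=\zeta G_{ia}G_{bj}$. On $\mathcal C$, \eq{eq:GB} therefore gives
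\begin{equation}
|NB_{ij}|\le C,\qquad
\left|\frac{\partial(NB_{ij})}{\partial z_{ab}}\right|\le C\Big(\delta_{ia}+\frac1N\Big)\Big(\delta_{jb}+\frac1N\Big).
\label{eq:Bbound}
\end{equation}
The entries $z_{ij}$ themselves obey the same two bounds.

\subsection{Expansion of the eigenvalue}

The deviation $\Delta=\mathcal L(\theta)-\ov{\mathcal L(\theta)}=\sum_e\Delta_e$ is a sum of independent matrices of zero mean. For $e=\{i,j\}$, the only non-zero block of $\Delta_e$ lies on the nodes $i,j$ and reads
\begin{equation}
\Delta_e=\begin{pmatrix}-x_{ij}&z_{ij}x_{ij}\\ z_{ji}x_{ji}&-x_{ji}\end{pmatrix}.
\label{eq:De}
\end{equation}
For small $\Delta$, the shift of a simple eigenvalue is $-(2\pi\mathrm i)^{-1}\oint_{\mathcal C}\Tr\ln(\mathds1-G\Delta)\,\mathrm d\zeta$ (Ref.~\onlinecite{Kato}, Sec.~II.2). We insert \eq{eq:GB} and note that terms without a factor $B$ are analytic inside $\mathcal C$. The part of the shift of order $k\ge1$ in $\Delta$ is then
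\begin{equation}
\lambda_k=\sum_{s=1}^k\frac1s\sum_{\substack{k_1+\dots+k_s=k\\ k_j\ge1}}
\oint_{\mathcal C}\frac{\mathrm d\zeta}{2\pi\mathrm i\,\zeta^k}\,
\Tr\big[B\Delta^{k_1}\cdots B\Delta^{k_s}\big].
\label{eq:lk}
\end{equation}
The series $\sum_k\lambda_k$ need not converge for every member of the ensemble. Appendix~\ref{app:bounds} shows, however, that for every $n\ge1$
\begin{equation}
\ov{\Big|\lambda-\sum_{k<n}\lambda_k\Big|}\le CN^{1-n/4}.
\label{eq:rem}
\end{equation}
To any given order in $1/N$, only finitely many $\lambda_k$ matter.

\subsection{Scaling of the averaged terms}
\label{sec:scaling}

We now write each $\Delta$ in \eq{eq:lk} as a sum over links, write out the matrix products and average. Terms that differ only by a relabelling of the nodes are collected into one diagram. The number of diagrams is bounded in terms of $k$.

Consider a diagram with $E$ distinct links and $V$ distinct nodes. Each link must occur at least twice to survive the average, so $E\le k/2$. Within each of the $s$ strings $\Delta^{k_j}$, consecutive links must share a node. The graph thus has at most $s$ connected components, so $V\le E+s$. The contour integral contributes a factor $N^{1-k}$, the matrices $B$ contribute $N^{-s}$, and the sum over labels contributes $N^V$. The diagram therefore equals
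\begin{equation}
N^{1-d}f(Z),\qquad d=k+s-V\ \ge\ k-E\ \ge\ \lceil k/2\rceil,
\label{eq:d}
\end{equation}
where $f$ is, up to a bounded weight, an average over $\zeta$ and over node labels of a product of factors $z_{ij}$ and $NB_{ij}$. In particular $|f|\le C$.

The dependence on $K$ follows from the second bound in \eq{eq:Bbound}. We differentiate $f$ with respect to $z_{ab}$, $a\ne b$, holding the contour fixed. The average of $(\delta_{ia}+1/N)(\delta_{jb}+1/N)$ over the labels is at most $4/N^2$. This is true even when $i$ and $j$ are the same label, because $a\ne b$. Hence $|\partial f/\partial z_{ab}|\le C/N^2$. Only $K$ entries vary along the straight line from $\mathfrak T$ to $Z$, and so
\begin{equation}
|f(Z)-f(\mathfrak T)|\le CK/N^2 .
\label{eq:lip}
\end{equation}
At $Z=\mathfrak T$ every $\lambda_k$ vanishes, since $\kket1$ is then a null vector of both the mean Liouvillian and $\Delta$. Summing the diagrams gives $\ov{\lambda_k}=O(KN^{-1-\lceil k/2\rceil})$. For $k=0$ the same estimate follows from $\partial\omega/\partial z_{ab}=l_ar_b=O(1/N)$. Taking $n=4p+12$ in \eq{eq:rem}, we arrive at our main result: for every $p\ge0$ and every counting scheme,
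\begin{equation}
\ov\lambda=\sum_{k=0}^{2p}\ov{\lambda_k}+O\Big(\frac K{N^{p+2}}\Big),\qquad
\ov{\lambda_k}=O\Big(\frac{K}{N^{1+\lceil k/2\rceil}}\Big).
\label{eq:main}
\end{equation}
Each power of $1/N$ requires two further orders in $\Delta$, whereas one was assumed to suffice in Ref.~\onlinecite{ME}. The reason is that the diagonal entries of $\Delta$ are of size $N^{1/2}$.

\subsection{The first two corrections}

For $p=2$ we need the diagrams with $d\le2$. From \eq{eq:d} and $V\le2E$, these are
\begin{equation}
(k,s,V)=(2,1,2),\quad(2,2,2),\quad(3,1,2),\quad(4,1,3),\quad(4,2,4),
\end{equation}
and only the first has $d=1$. In the last two we may allow labels to coincide, since this adds terms of the form (\ref{eq:d}) with $d\ge3$. The Laurent series $B=\omega\mathcal P/(\zeta-\omega)+D+\mathcal P+\dots$ gives, for any matrix $A$,
\begin{equation}
\oint_{\mathcal C}\frac{\Tr[BA]\,\mathrm d\zeta}{2\pi\mathrm i\,\zeta^k}=\frac{\aav A}{\omega^{k-1}},\qquad
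\frac12\oint_{\mathcal C}\frac{\Tr[(BA)^2]\,\mathrm d\zeta}{2\pi\mathrm i\,\zeta^k}=\frac{\aav{ADA}+(1-k/2)\aav A^2}{\omega^{k-1}}.
\end{equation}

Let $H_{ij}=z_{ij}z_{ji}-1$, and let $h$ be the diagonal matrix with entries $h_i=\sum_jH_{ij}$. From \eq{eq:De},
\begin{align}
\ov{(\Delta_e^2)_{ii}}&=v_++cH_{ij},&\ov{(\Delta_e^2)_{ij}}&=-v_+z_{ij},\nonumber\\
\ov{(\Delta_e^3)_{ii}}&=-m_3-3\mu-3\mu H_{ij},&\ov{(\Delta_e^3)_{ij}}&=(m_3+3\mu+\mu H_{ij})z_{ij}.
\label{eq:powers}
\end{align}
In particular, $S\equiv\ov{\Delta^2}=ch-v_+(Z-N\mathds1)$. The first three types of diagram give $\aav S/\omega$, $\ov{\aav{\Delta D\Delta}}/\omega$ and $\aav{\ov{\Delta^3}}/\omega^2$.

Type $(4,1,3)$ consists of two links $e,e'$ that meet at a node $j$, in the order $eee'e'$, $ee'e'e$ or $ee'ee'$. The first order gives $\aav{S^2}/\omega^3$, which combines with type $(4,2,4)$ into
\begin{equation}
\frac{\aav{S^2}+\aav{SDS}-\aav S^2}{\omega^3}=\frac{c^2\aav{h\mathcal Rh}}{\omega^2}-\frac{\aav S^2}{\omega^3}.
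\end{equation}
The other two orders factorise at node $j$. They involve the following sums over the links at $j$, in which we include the coincident label $i=j$:
\begin{align}
\sum_e\ov{(l\Delta_e)_j(\Delta_er)_j}&=\sum_i(cl_iz_{ij}-vl_j)(z_{ji}r_i-r_j)\equiv\sigma_j,&
\sum_{e'}\ov{(\Delta_{e'}^2)_{jj}}&\to v_+N+ch_j,\nonumber\\
\sum_e\ov{(l\Delta_e)_j(\Delta_e)_{jj}}&\to(vN-c\omega)l_j,&
\sum_{e'}\ov{(\Delta_{e'})_{jj}(\Delta_{e'}r)_j}&=-v\lambda_0r_j.
\end{align}
The order $ee'e'e$ is the product of the two sums in the first line, and $ee'ee'$ is the product of those in the second. Each is summed over $j$ and divided by $\omega^3$. Noting that $\sum_j\sigma_j=\aav S$, we collect the contributions as
\begin{align}
\Sigma&=\aav S=c\aav h-v_+\lambda_0,\\
X&=\sum_{ij}(z_{ij}r_j-r_i)\big[vl_i(z_{ij}D_{ji}-D_{ii})+cl_j(z_{ji}D_{ii}-D_{ji})\big],\label{eq:X}\\
T&=(m_3+3\mu)\lambda_0+\mu\sum_{ij}l_iH_{ij}(z_{ij}r_j-3r_i)+c^2\aav{h\mathcal Rh},\\
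Y&=(v_+N-\Sigma)\Sigma+c\sum_jh_j\sigma_j-v\lambda_0(vN-c\omega).
\end{align}
All four vanish at $Z=\mathfrak T$. The sum of the omitted terms, which have $d\ge3$, must therefore vanish there too, and by \eq{eq:lip} it is $O(K/N^4)$. Thus
\begin{equation}
\ov\lambda=\lambda_0+\frac\Sigma\omega+\Big[\frac X\omega+\frac T{\omega^2}+\frac Y{\omega^3}\Big]+O\Big(\frac K{N^4}\Big).
\label{eq:general}
\end{equation}
The three contributions are $O(K/N)$, $O(K/N^2)$ and $O(K/N^3)$. They involve only the network without disorder and the four moments $v$, $c$, $m_3$ and $\mu$.

\subsection{Expansion for a single counted link}
\label{sec:link}

When only the link $\{1,2\}$ is counted, we can go one order further by separating it from the rest, in the manner of the cavity method \cite{MPV}. Let $x=x_{12}$, $x'=x_{21}$, $\beta=\Gamma_{12}(z_{12}-1)$ and $\beta'=\Gamma_{21}(z_{21}-1)$. Then
\begin{equation}
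\mathcal L(\theta)=\mathfrak T-N\mathds1+M,\qquad M=\hat\Delta+W,\qquad
W=\begin{pmatrix}-x&x+\beta\\ x'+\beta'&-x'\end{pmatrix},
\end{equation}
where $W$ acts on nodes $1,2$ and $\hat\Delta$ is the deviation of all other links. The bound (\ref{eq:rem}) holds equally with $\mathfrak T$ and $M$ in place of $Z$ and $\Delta$, so we may work with formal power series in $M$. Since $\hat\Delta\kket1=0$, the secular equation $\bbra1(w-M)^{-1}\kket1=1$ for $w=N+\lambda$ becomes
\begin{equation}
\lambda=\Phi(N+\lambda),\qquad
\Phi(w)=\bbra1(w-M)^{-1}W\kket1=\sum_{n\ge1}\frac{\bbra1(\hat gW)^n\kket1}{w^n},
\label{eq:sec}
\end{equation}
with $\hat g=(\mathds1-\hat\Delta/w)^{-1}$. Lagrange inversion gives $\lambda=\sum_{n\ge1}\partial_w^{n-1}\Phi^n/n!$, evaluated at $w=N$.

The rest of the network enters only through $\hat g_{12}$, $\hat g_{21}$ and
\begin{equation}
\alpha_a=\sum_i\hat g_{ia}-1,\qquad\gamma_a=\hat g_{aa}-1,\qquad a=1,2,
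\end{equation}
all of which are independent of $W$. In a product of these quantities, every link is connected to node 1 or node 2. A graph with $E$ links therefore has at most $E$ freely labelled nodes, and with $k$ factors $\hat\Delta/w$ it contributes $O(N^{E-k})=O(N^{-\lceil k/2\rceil})$. A graph that connects node 1 to node 2 has $E\ge2$ and at most $E-1$ free nodes, so it contributes $O(N^{-3})$. Up to errors of that size, $\hat g_{12}$ and $\hat g_{21}$ drop out and averages factorise between the two nodes.

With $\epsilon=1/N$, the required averages at one node are (Appendix~\ref{app:link})
\begin{align}
\ov{\alpha^2}&=2v_-\epsilon+O(\epsilon^2),\qquad \ov{\gamma^2}=v\epsilon+O(\epsilon^2),\qquad \ov\alpha=-v_-(v_++v)\epsilon^3+O(\epsilon^4),\nonumber\\
\ov\gamma&=v_+\epsilon+(2v_+^2+v^2-2v_+-m_3-3\mu)\epsilon^2+O(\epsilon^3),\nonumber\\
\ov{\alpha\gamma}&=v_-\epsilon+\big[v_-(3v_++4v-2)-2(m_3-\mu)\big]\epsilon^2+O(\epsilon^3).
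\label{eq:cav}
\end{align}
Let $\{A\}$ be the sum of the entries of a $2\times2$ matrix $A$, and let $A_d$ be its diagonal part. The $n$th term of the Lagrange series has average $O(N^{1-2n})$, so we need only $\Phi+\frac12\partial_w\Phi^2$. Averaged over $\hat\Delta$, the relevant part of $\Phi^2$ is $\{W\}^2/w^2+2\{W\}\{W^2\}/w^3+2Nv_-\{W^TW\}/w^4$. Up to $O(N^{-5})$, $\ov\lambda$ is consequently the average over $(x,x')$ of
\begin{align}
&\epsilon(1+\ov\alpha)\{W\}+\epsilon^2\big[(1+\ov\gamma)\{W^2\}+\ov{\alpha\gamma}\{W_dW\}\big]\nonumber\\
&+\epsilon^3\big[(1+2\ov\gamma)\{W^3\}+\ov{\alpha\gamma}\{W_dW^2+(W^2)_dW\}+\ov{\gamma^2}\{WW_dW\}-\{W\}^2\big]\nonumber\\
&+\epsilon^4\big[\{W^4\}-3\{W\}\{W^2\}-4v_-\{W^TW\}\big].
\label{eq:link}
\end{align}
The brackets $\{\cdot\}$ are multiplied out in \eq{eq:table}.

\section{Ensemble-averaged CGFs}
\label{sec:CGFs}

We now specialise these results, writing $z=e^\theta$ and $u=z-1$. By the Fano factor $F^{(2)}$ we mean the ratio of the averaged second and first cumulants.

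\subsection{Unidirectional transport}

\subsubsection{Single-Channel Counting}

If only the jumps $1\to2$ are counted, then $\beta=(1+x)u$ and $\beta'=0$. With errors $O(N^{-5})$, \eq{eq:link} gives
\begin{align}
\ov\lambda_{\rm sym}={}&\frac uN+\frac{u^2}{N^3}\Big[m_3+v-1+\frac{8v^2+4vm_3-2v-4m_3-2m_4}{N}\Big],\label{eq:unisym}\\
\ov\lambda_{\rm asym}={}&\frac uN\Big[1-\frac vN+\frac{m_3-2v^2}{N^2}+\frac{5v^2+8vm_3-10v^3-m_4}{N^3}\Big]
-\frac{u^2}{N^3}\Big[1+v-\frac{2v+3m_3-4v^2}{N}\Big].\label{eq:uniasym}
\end{align}
Through order $N^{-3}$, \eq{eq:unisym} and the $u^2$ term of \eq{eq:uniasym} confirm Ref.~\onlinecite{ME}. The asymmetric mean current differs from Eq.~(42) of that work. We find a negative $N^{-2}$ correction, because a large rate $\Gamma_{12}$ depletes the node that feeds it. The $N^{-3}$ coefficient given there, $\ov{\Gamma^3}+1$ in our units, cannot hold, since without disorder the current is exactly $1/N$.

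Higher powers of $u$ are generated by the factorial cumulants $f_n=\partial_u^n\lambda|_{u=0}$, and their leading terms can all be found at once. Let $g$ be the value of $(w-M)^{-1}$ at $u=0$. The counter changes $M$ by a matrix of rank one, so $\Phi=\beta\sum_ig_{i1}/(1-\beta g_{21})$. Equation~(\ref{eq:sec}) then reads
\begin{equation}
\lambda=u\psi(\lambda),\qquad\psi=\Gamma_{12}\Big(\sum_ig_{i1}+\lambda g_{21}\Big),
\end{equation}
and Lagrange inversion gives $f_n=\partial_\lambda^{n-1}\psi^n|_{\lambda=0}$. Put $\lambda=N\xi$. Appendix~\ref{app:link} shows that, under the average and up to $O(1/N)$, we may replace $N\sum_ig_{i1}$ by $1/(1+\xi)$ and $N^2g_{21}$ by $x'/(1+\xi)^2$. For every $n$ and every ensemble, therefore,
\begin{equation}
\ov{f_n}=\frac1{N^{2n-1}}\,\frac{\partial^{n-1}}{\partial\xi^{n-1}}
\left.\frac{\ov{\Gamma_{12}^n(1+\Gamma_{21}\xi)^n}}{(1+\xi)^{2n}}\right|_{\xi=0}+O(N^{-2n}).
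\label{eq:fact}
\end{equation}
In the asymmetric ensemble the leading terms are
\begin{equation}
\ov{f_2}\simeq-\frac{2\,\ov{\Gamma^2}}{N^3},\qquad
\ov{f_3}\simeq\frac{6\,\ov{\Gamma^3}\,(2+v)}{N^5},\qquad
\ov{f_4}\simeq\frac{24\,\ov{\Gamma^4}\,(m_3-9v-5)}{N^7}.
\end{equation}
Unidirectional transport of non-interacting electrons has factorial cumulants of alternating sign \cite{Kambly}. The asymmetric ensemble always follows this pattern up to $n=3$, but can break it at $n=4$. For gamma-distributed rates, $m_3=2v^2$, and this happens when the shape parameter $1/v$ is below $1/5$.

\subsubsection{Multi-Channel Counting}

Next we count the jumps into node 1 from a set $\mathcal K$ of $K$ other nodes. Any $K\le N-1$ is allowed, and we put $\Lambda=uK/N$. The eigenvalue problem for $Z$ is solved by
\begin{equation}
\lambda_0(N+\lambda_0)=uK,\qquad l_i=\frac{1+\lambda_0\delta_{i1}}{N+2\lambda_0},\qquad
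r_i=\begin{cases}1+u/\omega&i\in\mathcal K,\\1&i\notin\mathcal K.\end{cases}
\end{equation}
The non-zero entries of $h$ are $h_1=uK$ and $h_i=u$ for $i\in\mathcal K$, and every $\sigma_j$ is $O(1/N)$. Since $Z-\omega\mathcal P$ has rank at most one and trace $-\lambda_0$,
\begin{equation}
D=\frac{Z-\omega\mathcal P}{\omega+\lambda_0}-\mathcal P,\qquad ND_{ij}=z_{ij}-2-2\Lambda\delta_{j1}+O(1/N).
\end{equation}
In \eq{eq:X}, the factor $z_{ij}r_j-r_i$ equals $u+O(1/N)$ on the counted transitions, is $O(1/N)$ on at most $2KN$ others, and vanishes on the rest. The square bracket is $O(N^{-2})$ in general and $O(N^{-3})$ for $i,j\ne1$. Only the counted transitions matter in $X$, and we obtain
\begin{align}
\frac\Sigma\omega&=c\lambda_0\frac{2+\lambda_0+u/\omega}{N+2\lambda_0}-\frac{v_+\lambda_0}\omega,\qquad X=-\frac{vu\Lambda}N+O(K/N^3),\nonumber\\
T&=\Lambda\big[m_3-\mu+\mu(u-2\Lambda)+c^2\Lambda(1+\Lambda)\big]+O(K/N^2),\nonumber\\
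Y&=N\Lambda\big[v_+(c\Lambda-v_-)-vv_-\big]+O(K/N).
\end{align}
With $\lambda_0=\Lambda-\Lambda^2/N+2\Lambda^3/N^2+O(K/N^4)$, \eq{eq:general} becomes
\begin{align}
\ov\lambda={}&\Lambda-\frac\Lambda N\big[v_-+(1-c)\Lambda\big]+\frac\Lambda{N^2}\Big[m_3-\mu-v_-(v_++v)+(\mu-v_-)u\nonumber\\
&+(2v-4c-2\mu+vc+2c^2)\Lambda+(2-4c+c^2)\Lambda^2\Big]+O(K/N^4).
\label{eq:multi}
\end{align}
For $K=1$ this agrees with Eqs.~(\ref{eq:unisym}) and (\ref{eq:uniasym}), which were derived by a different route. For fixed $K$ it reproduces the $u^2$ terms of Ref.~\onlinecite{ME}. The Fano factor is
\begin{equation}
F^{(2)}=1+\frac2{N^2}\big[(c-1)K+\mu-v_-\big]+O(K/N^3).
\end{equation}
With many channels, the statistics is sub-Poissonian for $c<1$ and super-Poissonian for $c>1$. What decides the matter is the covariance of forward and backward rates, and exact symmetry is not required.

\subsubsection{All-Channel Counting}

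If every jump is counted, then $K=N(N-1)$, $\lambda_0=(N-1)u$, $r_i=1$, $l_i=1/N$, $\mathcal R=\mathcal Q/(Nz)$ and $h_i=(N-1)(z^2-1)$. Equation~(\ref{eq:general}) gives
\begin{equation}
\ov\lambda=(N-1)u\Big[1+\frac{cz-v}{Nz}\Big]
+\frac uN\Big[\frac{m_3+\mu z(z-2)}{z^2}+\frac{(cz-v)(v+v_+z)}{z^3}-\frac{v_+u}z\Big]+O(N^{-2}).
\end{equation}
Here $F^{(2)}=1+2v/N+O(N^{-2})$. The total number of jumps is thus super-Poissonian for large $N$ in every disordered ensemble, including the asymmetric one, whose individual channels are sub-Poissonian.

\subsection{Bidirectional transport}

A general bidirectional current has $\nu_{ij}=-\nu_{ji}$. Then $H=0$, and the first correction in \eq{eq:general} takes the universal form
\begin{equation}
\ov\lambda=\lambda_0\Big(1-\frac{v_+}{N+\lambda_0}\Big)+O\Big(\frac K{N^3}\Big).
\label{eq:universal}
\end{equation}
The position and weights of the counters enter only through $\lambda_0$, and the disorder enters only through $v_+=\frac12\ov{(x+x')^2}\ge0$. Reversing $\theta$ transposes $Z$, so $\lambda_0$ is even in $\theta$. To this order, disorder therefore multiplies the noise of every current by the same factor $1-v_+/N$. In the asymmetric ensemble $c=0$, and \eq{eq:universal} holds for all counting schemes.

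For the current through a single link, $z_{12}=1/z_{21}=z$. Let $U=2(\cosh\theta-1)$, so that $z_{12}-1$ and $z_{21}-1$ have sum $U$ and product $-U$. With errors $O(N^{-5})$, \eq{eq:link} gives
\begin{align}
\ov\lambda_{\rm sym}={}&\frac UN\Big[1-\frac{2+2v}N+\frac{4(v+m_3-v^2)}{N^2}+\frac{26v(v+m_3)-18v^3-8(m_3+m_4)}{N^3}\Big]\nonumber\\
&-\frac{U^2}{N^3}\Big[2+2v-\frac{8+24v+10m_3-4v^2}N\Big],\label{eq:bisym}\\
\ov\lambda_{\rm asym}={}&\frac UN\Big[1-\frac{2+v}N+\frac{m_3-2v-2v^2}{N^2}+\frac{8v+8m_3-7v^2+8vm_3-10v^3-m_4}{N^3}\Big]\nonumber\\
&-\frac{U^2}{N^3}\Big[2+2v-\frac{8+11v+5m_3-7v^2}N\Big].\label{eq:biasym}
\end{align}
These differ from Eqs.~(63) and (64) of Ref.~\onlinecite{ME}, starting at orders $N^{-3}$ and $N^{-2}$ respectively. The network without disorder decides between the two versions. There \eq{eq:sec} reduces to the exact relation $\lambda(N+\lambda)^2=(N-2)U$, whence
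\begin{equation}
\lambda=\frac UN-\frac{2U}{N^2}-\frac{2U^2}{N^3}+\frac{8U^2}{N^4}+O(N^{-5}).
\end{equation}
This agrees with Eqs.~(\ref{eq:bisym}) and (\ref{eq:biasym}) and not with the earlier expressions.

\section{Discussion}
\label{sec:disc}

We have shown that the ensemble-averaged CGF of a random Liouvillian has a controlled expansion in $1/N$, whatever set of transitions is counted. Two steps make this possible. The counting field is absorbed into the mean Liouvillian, and each diagram is shown to depend only weakly on any one counted transition. The first two corrections are then given by a single formula, \eq{eq:general}. It shows that disorder renormalises all bidirectional currents in the same way, and that super-Poissonian noise does not require symmetric rates.

The expansion is asymptotic, and we make no claim about its convergence at fixed $N$. The proof uses a bounded counting field, weights that do not depend on the rates, and an $N$-independent rate distribution with finite moments. Entropy production, heavy-tailed rates and sparse networks therefore lie outside its scope.

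\appendix

\section{Bounds on the resolvent and the remainder}
\label{app:bounds}

\emph{Resolvent.} Let $z_0=e^{\theta_0}$ and $\eta=z_0^{-4}$. The eigenvalue equation for $Z$ gives $N/z_0\le\omega\le z_0N$ and $r_i/r_j\le z_0^2$, and likewise for $l$. The stochastic matrix $\Pi_{ij}=z_{ij}r_j/(\omega r_i)$ thus has entries of at least $\eta/N$. By Doeblin's bound, $\|\Pi^n-\Pi^\infty\|_\infty\le2(1-\eta)^n$, where $\|\cdot\|_\infty$ is the largest absolute row sum. We take $\mathcal C$ to be the circle $|\zeta-\omega|=\eta\omega/2$. The series in
\begin{equation}
(\zeta-\omega\Pi)^{-1}=\frac{\Pi^\infty}{\zeta-\omega}+\sum_{n\ge0}\frac{\omega^n(\Pi^n-\Pi^\infty)}{\zeta^{n+1}}
\end{equation}
converges geometrically on and inside $\mathcal C$. Hence $\omega$ is the only eigenvalue enclosed, and $\|G\|_\infty\le C/N$ on $\mathcal C$. The same argument applies to $Z^T$, and $\|G\|^2\le\|G\|_\infty\|G^T\|_\infty$ gives the bound in the spectral norm.

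\emph{Size of the deviation.} Let $A$ be the off-diagonal part of $\Delta$, so that $\|A\|^4\le\sum_{ij}|(AA^\dagger)_{ij}|^2$. For $i\ne j$, the entry $(AA^\dagger)_{ij}$ is a sum of $N-2$ independent terms of zero mean, and its $L^q$ norm in the ensemble is $O(N^{1/2})$ for every $q$. For $i=j$ this norm is $O(N)$. By Minkowski's inequality, $\|A\|^4$ has $L^q$ norm $O(N^3)$. The same holds for $\sum_i\Delta_{ii}^4$, because each $\Delta_{ii}$ is also a sum of independent terms of zero mean. Therefore
\begin{equation}
\ov{\|\Delta\|^n}\le CN^{3n/4}.
\label{eq:norm}
\end{equation}

\emph{Remainder.} Choose a constant $\kappa>0$ such that $\|G\|\le1/(2\kappa N)$ on $\mathcal C$. For complex $t$ with $|t|\,\|\Delta\|\le\kappa N$, the matrix $Z+t\Delta$ has exactly one eigenvalue inside $\mathcal C$, and this eigenvalue is analytic in $t$. Cauchy's estimate gives, for every member of the ensemble,
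\begin{equation}
|\lambda_k|\le CN\big(\|\Delta\|/\kappa N\big)^k .
\label{eq:cauchy}
\end{equation}
Suppose first that $\|\Delta\|\le\kappa N/2$. For $0\le t\le1$ the matrix $Z+t\Delta$ has non-negative off-diagonal entries. Its largest real eigenvalue is then continuous in $t$ and cannot cross $\mathcal C$. Hence $\lambda=\sum_k\lambda_k$, and
\begin{equation}
\Big|\lambda-\sum_{k<n}\lambda_k\Big|\le CN\big(\|\Delta\|/N\big)^n .
\label{eq:det}
\end{equation}
If instead $\|\Delta\|>\kappa N/2$, then \eq{eq:det} follows directly from \eq{eq:cauchy} and $|\lambda|\le CN+\|\Delta\|$. Averaging with \eq{eq:norm} proves \eq{eq:rem}. The argument also applies to $\mathfrak T+tM$ in Sec.~\ref{sec:link}, since $M$ obeys \eq{eq:norm}.

\emph{Cumulants.} For complex $|\theta|\le1/5$ we have $|z_{ij}-1|\le1/4$, so that $\|Z-\mathfrak T\|\le N/4$. On the circle $|\zeta-N|=N/2$ this gives $\|G\|\le4/N$. All our estimates of diagrams therefore hold in this disc, and by Cauchy's estimate they carry over to derivatives at $\theta=0$. It remains to treat the remainder. Expanding $z_{ij}$ in powers of $\theta$ shows that $\Delta_*=\sup_{|\theta|\le1/5}\|\Delta\|$ also obeys \eq{eq:norm}. If $\Delta_*\le\kappa N/2$, the remainder is analytic in the disc and satisfies \eq{eq:det} with $\Delta_*$, and so do its derivatives at $\theta=0$. The opposite event has a probability smaller than any power of $1/N$. By the Cauchy--Schwarz inequality and \eq{eq:cauchy}, it is negligible provided that the mean square of each cumulant grows at most polynomially in $N$.

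To check this, we use perturbation theory in $\theta$, which bounds each cumulant by a polynomial in $\sum_{ij}\Gamma_{ij}$ and in the norm $\|\cdot\|_\infty$ of the pseudo-inverse of $\mathcal L$. Two walkers on the network can be coupled so that they meet at a rate of at least
\begin{equation}
\Gamma_*=\min_{i\ne j}\sum_{k\ne i,j}\min(\Gamma_{ik},\Gamma_{jk}).
\end{equation}
Hence $e^{t\mathcal L}$ lies within $2e^{-\Gamma_*t}$ of its limit, and the norm in question is at most $2/\Gamma_*$. Each sum in $\Gamma_*$ is at least the geometric mean of any $\lceil q/a\rceil$ of its terms, and these are independent. The assumption $\ov{\Gamma^{-a}}<\infty$ then gives $\ov{\Gamma_*^{-q}}\le CN^2$ for every $q$ and large $N$, as required.

\section{Averages for a single counted link}
\label{app:link}

We first derive \eq{eq:cav}. Write $\alpha^{(n)}=\sum_i(\hat\Delta^n)_{i1}$ and $\gamma^{(n)}=(\hat\Delta^n)_{11}$, so that $\alpha_1=\sum_{n\ge1}\alpha^{(n)}/w^n$ and similarly for $\gamma_1$. Node 1 has $N-2$ uncounted links. Such a link, with outgoing deviation $x$ and incoming deviation $x'$, contributes $x'-x$ to $\alpha^{(1)}$ and $-x$ to $\gamma^{(1)}$. It obeys $\Delta_e^2=-(x+x')\Delta_e$ and $\bbra1\ov{\Delta_e^2}=0$. At second and third order only one link is involved, and we find $\ov{\alpha^{(2)}}=0$ and
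\begin{align}
\ov{(\alpha^{(1)})^2}&=2(N-2)v_-,&\ov{(\gamma^{(1)})^2}&=(N-2)v,\nonumber\\
\ov{\gamma^{(2)}}&=(N-2)v_+,&\ov{\gamma^{(3)}}&=-(N-2)(m_3+3\mu),\nonumber\\
\ov{\alpha^{(1)}\gamma^{(1)}}&=(N-2)v_-,&\ov{\alpha^{(1)}\gamma^{(2)}}=\ov{\alpha^{(2)}\gamma^{(1)}}&=-(N-2)(m_3-\mu).
\end{align}
At fourth order, the leading terms come from two links that each occur twice. Listing the pairings of the four factors in the order $(12)(34)$, $(14)(23)$, $(13)(24)$, we have, up to $O(N)$,
\begin{align}
\ov{\gamma^{(4)}}&=N^2(v_+^2+v_+^2+v^2),&\ov{\alpha^{(1)}\gamma^{(3)}}&=N^2v_-(v_++v_++v),\nonumber\\
\ov{\alpha^{(2)}\gamma^{(2)}}&=N^2v_-(0+v+v),&\ov{\alpha^{(3)}\gamma^{(1)}}&=N^2v_-(0+v_++v).
\end{align}
Higher orders contribute $O(\epsilon^3)$. This gives all of \eq{eq:cav} except $\ov\alpha$, which follows from normalisation. At $\beta=\beta'=0$ the entries of $(\mathds1-\epsilon M)^{-1}$ sum to $N$ and all nodes are statistically equivalent, so each column sum has mean one. We expand columns 1 and 2 in powers of $W$ and use $\ov W=0$ and $W\kket1=0$, which hold in this case. The result is
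\begin{equation}
0=2\ov\alpha+\epsilon^2\Big[\ov{\alpha\gamma}\;\ov{\Tr W^2}+\ov{\gamma^2}\;\ov{\{WW_d\}}\Big]+O(\epsilon^4),
\end{equation}
where $\ov{\Tr W^2}=2v_+$ and $\ov{\{WW_d\}}=2v_-$.

Next we multiply out the brackets in \eq{eq:link}. Each has the form $\beta P+\beta'P'+\beta\beta'P_\times$, where $P'$ is $P$ with primed and unprimed variables exchanged. With $y=x'-x$ and $\tau=x+x'$,
\begin{equation}
\begin{array}{l|l|l}
&P&P_\times\\ \hline
\{W\}&1&0\\
\{W^2\}&y&2\\
\{W^3\}&\beta x'-\tau y&\beta+\beta'-\tau\\
\{W^4\}&\tau^2y-2\beta xx'&4xx'+2y(\beta-\beta')+2\beta\beta'\\
\{W_dW\}&-x&0\\
\{W_dW^2+(W^2)_dW\}&\beta x'+\tau(x-y)&\beta+\beta'\\
\{WW_dW\}&-xy&-\tau\\
\{W^TW\}&\beta&0
\end{array}
\label{eq:table}
\end{equation}

Finally we justify the replacements that lead to \eq{eq:fact}. At $w=N(1+\xi)$, the series $g=\hat g/w+\hat gW\hat g/w^2+\dots$ gives
\begin{equation}
N\sum_ig_{i1}=\frac1{1+\xi}+\dots,\qquad N^2g_{21}=\frac{x'}{(1+\xi)^2}+\frac{N\hat g_{21}}{1+\xi}+\dots .
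\end{equation}
The omitted terms carry factors $\hat\Delta/w$ or $W/w$ with no compensating power of $N$. By Sec.~\ref{sec:link}, a product that contains such a term and no factor $N\hat g_{21}$ has average $O(1/N)$.

Consider then a product with $s\ge1$ factors $N\hat g_{21}$, and a graph for it with $E$ links and $k$ factors $\hat\Delta/w$. Each of the $s$ strings contains a path from node 2 to node 1 that has at least two links and reaches node 1 only at its end. Let $q$ be the number of distinct final links of these paths. Deleting those links leaves every free node connected to node 1 or 2, so there are at most $E-q$ free nodes. The final links occur at least $s$ times in total, and there is at least one other link, which occurs at least twice. Hence $k-E\ge s-q+1$, and the graph contributes $O(N^{s+E-q-k})=O(1/N)$. Derivatives with respect to $\xi$ do not alter these powers of $N$.

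\end{document}
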